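\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\def\IZ{\mathbb Z}\def\IR{\mathbb R}\def\IP{\mathbb P}\def\IQ{\mathbb Q}\def\IL{\mathbb L}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cH{\mathcal H}
\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cW{\mathcal W}
\def\wt{\widetilde}\def\wh{\widehat}\def\ve{\varepsilon}\def\vp{\varphi}
\def\Ex{\mathrm{Ex}}\def\Un{\mathrm{Un}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}

\title{On the critical interior of macroscopic holes\\ for the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the supercritical excursion set of the Gaussian free field on $\IZ^d$, $d\ge3$, conditioned so that the cluster of the boundary of a box of size $N$ leaves a macroscopic hole. Sznitman asked whether such a hole contains large components, and suggested that its interior is nearly critical. We show that the interior places itself in the finite-size critical window of a polynomial length scale. Components of diameter $N^{2/d-\ve}$ are present near every site of the hole, and local uniqueness fails on polynomial scales near every site of the hole. This holds for any decreasing constraint on the boundary cluster that leaves a thin layer along the boundary of the box unconstrained. It requires no information on critical exponents. We also show that the error in the capacity asymptotics for the cost of a hole is controlled by the critical window alone. The proofs rest on an exact representation of the conditioning as a superharmonic shift, a quantitative maximum principle, and a solidification estimate with a polynomial rate.
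\end{abstract}

\section{Introduction}

This article concerns the interior of the holes that form in the excursion sets of the Gaussian free field when the percolating cluster is forced out of a macroscopic region. Sznitman \cite{Sz19} obtained upper and lower bounds on the cost of such holes. Together with the equality of critical levels proved in \cite{DGRS}, these show that the cost is a capacity and that the hole is nearly a ball. The content of the hole was left open. Remarks 3.1~3) and 5.1~2) of \cite{Sz19} ask whether large components are present in it, and suggest a nearly critical picture. In Bernoulli percolation, by contrast, the inside of a Wulff droplet remains supercritical.

Large deviation estimates in principal order cannot settle this question. They show that, under a disconnection constraint, macroscopic averages of the field are pushed to within $o(1)$ of the critical level, see \cite{Ni}, \cite{CN}. But a change of $o(1)$ in the level does not affect the principal order of the cost, and it can make the interior subcritical or supercritical on every polynomial scale. The closest earlier works \cite{Sz15}, \cite{NS}, \cite{Ni}, \cite{CN}, \cite{Sz19}, \cite{Sz23}, \cite{CMN} all work in principal order. Here we determine the level inside the hole with polynomial precision, relative to the finite-size critical window.

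We now state the results. Let $\IP$ be the law of the Gaussian free field $\vp$ on $\IZ^d$, $d\ge3$, and let $h_*$ be the critical level for the percolation of $E^{\ge h}=\{\vp\ge h\}$. We fix $\alpha<h_*$ and call the sites of $E^{\ge\alpha}$ \emph{open}. Distances and diameters in $\IZ^d$ refer to the sup-norm, $B(x,r)$ is the closed ball, and $S_N=\{x;|x|_\infty=N\}$. As in \cite{Sz19}, let $\cC_N$ consist of $S_N$ and of the sites of $B(0,N)$ joined to $S_N$ by a nearest-neighbor path that is open except possibly at its last site.

We fix a thickening length $R=R_N$, an integer with
\begin{equation}\label{R}
R=o(N),\qquad \log R/\log N\longrightarrow1,
\end{equation}
for instance $R=[N/\log N]$. The \emph{hole} is the set
\begin{equation}\label{hole}
\cH_N=\big\{x;\ B(x,R)\subseteq B(0,N-R)\setminus\cC_N\big\}.
\end{equation}
We call an event \emph{admissible} if it has the form
\begin{equation}\label{adm}
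\cA_N=\{\cC_N\cap B(0,N-R)\in\mathfrak A_N\},
\end{equation}
where $\mathfrak A_N$ is a non-empty family of sets that is closed under taking subsets. The main example is $\{|\cH_N|\ge\nu N^d\}$. This is the event of \cite{Sz19} with thickening $R$, except that $S_N$ itself is thickened by about $2R$. The disconnection events of \cite{Sz15}, \cite{Ni} are admissible as well, and so is an excess of disconnected points as in \cite{Sz23}.

To describe the critical window, we introduce for $h\in\IR$, $z\in\IZ^d$ and an integer $\ell\ge1$ the events
\begin{align*}
\Ex^h(z,\ell)&=\{E^{\ge h}\cap B(z,\ell)\text{ contains a path of diameter at least }\ell/2\},\\
\Un^h(z,\ell)&=\{\text{any two paths in }E^{\ge h}\cap B(z,2\ell)\text{ of diameter at least }\ell/2\\
&\qquad\text{are connected in }E^{\ge h}\cap B(z,4\ell)\}.
\end{align*}
With the small constant $c_0=c_0(d)$ of Lemma \ref{renorm}, we set
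\begin{equation}\label{window}
\begin{split}
h_+(\ell)&=\sup\{h;\ \IP[\Ex^h(0,\ell)]\ge c_0\},\\
h_-(\ell)&=\sup\{h;\ \IP[\Ex^h(0,\ell)\cap\Un^h(0,\ell)]\ge1-c_0\}.
\end{split}
\end{equation}
Between these two levels, neither the subcritical nor the supercritical finite-size criterion holds in scale $\ell$. Both levels tend to $h_*$ by \cite{DGRS}. We use nothing about the speed of this convergence.

Our main result is contained in Theorems \ref{upper} and \ref{lower}. There is a constant $\kappa=\kappa(d)>0$ with the following property. For any admissible $\cA_N$, one can couple a field $\vp$ of law $\IP[\,\cdot\,|\cA_N]$ with an \emph{unconditioned} free field $\vp^1$, independent of $\cC_N$, so that for every $0<a<2/d$, with probability tending to $1$,
\begin{equation}\label{main}
\big\{\vp^1\ge h_+([N^a])\big\}\ \subseteq\ \{\vp\ge\alpha\}\ \subseteq\ \big\{\vp^1\ge h_-([N^\kappa])\big\}\qquad\text{on all of }\cH_N.
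\end{equation}

In Theorem \ref{comp} we deduce that large components are present throughout the hole. For $0<a<2/d$ and $a<a'<1$, with conditional probability tending to $1$,
\begin{equation}\label{large}
\begin{array}{l}
\text{for every $x\in\cH_N$, the box $B(x,N^{a'})$ meets a finite component}\\
\text{of $E^{\ge\alpha}$ of diameter at least $N^a$.}
\end{array}
\end{equation}
When $d=3$, these components have diameter at least $N^{2/3-\ve}$. Under the tilted measure used for the lower bound in \cite{Sz19}, the components in the bulk of the hole have polylogarithmic size. So the conditioned field differs markedly from that strategy.

Theorem \ref{comp} also shows that the interior is not supercritical on small polynomial scales. For $0<a_1<a<a_2<\kappa$ and $\ell=[N^a]$, with conditional probability tending to $1$,
\begin{equation}\label{nonun}
\begin{array}{l}
\text{for every $x\in\cH_N$ there is $z\in B(x,N^{a_2})$ such that $B(z,2\ell)$ contains two open}\\
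\text{paths of diameter at least $N^{a_1}$ that are not connected in $E^{\ge\alpha}\cap B(z,4\ell)$.}
\end{array}
\end{equation}
By \cite{DGRS}, no fixed level $h\neq h_*$ of the unconditioned field behaves in this way.

The method also sharpens the asymptotics of \cite{Sz19}. Let $\wt\cW_N$ be the set of sites of $B(0,N)$ at distance more than $N^b$ from $\cC_N$, with $b<1$ close to $1$. Let $B_\nu$ be the Euclidean ball of volume $\nu$ centered at $0$, assumed to lie in $(-1,1)^d$. We show in Theorem \ref{cost} that for small $a>0$, $\ell=[N^a]$ and large $N$,
\begin{equation}\label{costintro}
\frac{(h_-(\ell)-\alpha)^2}{2d}\capa(B_\nu)\le-\frac{\log\IP[|\wt\cW_N|\ge\nu N^d]}{N^{d-2}}\le\frac{(h_+(\ell)-\alpha)^2}{2d}\capa(B_\nu).
\end{equation}

These results have limits. We do not decide whether the hole contains components of diameter comparable to $N$. We also treat only the free field, so the corresponding questions of \cite{Sz19} for random interlacements and for the simple random walk remain open.

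We briefly explain the proofs. Conditioning on a decreasing event amounts exactly to subtracting a random non-negative superharmonic function $U$ from an unconditioned field. By the Markov property, a local average of $U$ is close to a function that is harmonic away from the long open paths. Once a few typical properties of the unconditioned fields are granted, the argument is deterministic.

A long open path must visit a site where the level $\alpha+U$ is not subcritical. Hence all charges sit within a mesoscopic distance $r$ of such sites. The classical maximum principle would require a bound at the charges themselves. We prove that a bound at distance $r$ suffices, up to an error $r/R$, whatever the geometry of the cluster. This step uses the monotonicity formula of Alt, Caffarelli and Friedman \cite{ACF}. In the other direction, the sites where $\alpha+U$ is not supercritical form a porous interface around the hole. We show that the walk escapes such an interface with polynomially small probability. This is a quantitative counterpart of the solidification estimates of Nitzschner and Sznitman \cite{NS}.

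Section 2 gathers the finite-size estimates and constructs the couplings. Section 3 proves the two potential-theoretic estimates. Section 4 establishes \eqref{main}, and Section 5 derives \eqref{large}--\eqref{costintro}.

Throughout, $c,C$ are positive constants that depend only on $d$ and may vary from line to line. In Sections 4 and 5 they may also depend on $\alpha$ and $\nu$.

\section{Some useful facts}

We write $P_x$ for the law of the simple random walk $X$, and $H_K$ and $T_K$ for the entrance time in $K$ and the exit time from $K$. The Green function $g(x,y)=g(x-y)$ is the covariance of $\vp$. With $|\cdot|$ the Euclidean norm, one has (see \cite{LL}, Theorem 4.3.1)
\begin{equation}\label{green}
g(z)=a_d|z|^{2-d}+O(|z|^{-d}).
\end{equation}
We set $g\mu(x)=\sum_yg(x,y)\mu(y)$ and $\cE(f,f)=\frac1{2d}\sum_{\{y,y'\}}(f(y)-f(y'))^2$, where the sum runs over edges. Then $\cE(g\mu,f)=\langle\mu,f\rangle$. For compact $K\subseteq\IR^d$, the Brownian capacity $\capa(K)$ is the infimum of $\frac12\int|\nabla f|^2$ over functions $f\ge1_K$ vanishing at infinity. The random walk capacity is denoted by $\capa_{\IZ^d}$.

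We will use the operators
\[
\Pi_Kf(x)=E_x[f(X_{H_K}),H_K<\infty],\qquad M_rf(x)=E_x[f(X_{T_{B(x,r)}})].
\]
The Markov property of the free field states that $\vp-\Pi_K\vp$ is independent of $\vp|_K$. The operator $M_r$ is a convolution of range $r+1$, so it commutes with $g$ and with the discrete Laplacian. If $e$ is the exit distribution of $B(x,r)$ from $x$, then $\langle e,ge\rangle=\langle e,g(x,\cdot)\rangle\le Cr^{2-d}$. Hence, for finitely supported $f$,
\begin{equation}\label{Mr}
\mathrm{Var}\big(M_r\vp(x)\big)\le Cr^{2-d},\qquad\big(M_rf(x)\big)^2\le Cr^{2-d}\,\cE(f,f).
\end{equation}

Our first lemma is a standard renormalization. We base it on hypercontractivity, so that it needs neither sprinkling nor monotonicity. See \cite{Mu} for related uses of the maximal correlation coefficient. A $*$-path in $\IL=\ell\IZ^d$ is a sequence of points at successive distances $\ell$.

\begin{lem}\label{renorm}
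There is $c_0\in(0,\frac14)$ with the following property. Consider an event of probability $p$ that depends on $\vp|_{B(0,4\ell)}$. Call $z\in\IL$ marked if the translate of this event by $z$ occurs. Let $L\ge2\ell$.
\begin{itemize}
\item[\rm i)] If $p\le2c_0$, the probability that a $*$-path of marked points starts at $0$ and leaves $B(0,L)$ is at most $\exp\{-c(L/\ell)^c\}$.
\item[\rm ii)] The probability that $B(0,L)$ contains no marked point is at most $\exp\{-cp(L/\ell)^c\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $B_1,B_2$ be boxes of radius $s$ at distance at least $Cs$, with $C$ so large that the walk started in one box hits the other with probability at most $\frac13$. The orthogonal projection of $\vp_x$ on the span of $\vp|_{B_i}$ is $\Pi_{B_i}\vp(x)$. The product of the two projections thus acts on $(\vp_x)_{x\in B_1}$ by a non-negative matrix with row sums at most $\frac19$. So the maximal correlation $\varrho$ of the two Gaussian spaces is at most $\frac13$. For events $A_i\in\sigma(\vp|_{B_i})$, Nelson's hypercontractive inequality (see \cite{Ja}, Chapters 5 and 10) gives
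\begin{equation}\label{dec}
\IP[A_1\cap A_2]\le(\IP[A_1]\,\IP[A_2])^{1/(1+\varrho)}\le(\IP[A_1]\,\IP[A_2])^{3/4}.
\end{equation}

Let $s_n=K^n\ell$, with $K$ a large integer constant. Let $p_n$ be the probability that a $*$-path of marked points starts in $B(0,s_n)$ and leaves $B(0,2s_n)$. This event depends on $\vp|_{B(0,7s_n)}$. If it occurs at level $n+1$, the two ends of the path produce translates of the level $n$ event by two points of $s_n\IZ^d\cap B(0,3s_{n+1})$ at distance at least $(K-2)s_n$. By \eqref{dec}, $p_{n+1}\le C_1p_n^{3/2}$ with $C_1=(7K)^{2d}$. Also $p_0\le3^dp$. If $2c_0=e^{-1}3^{-d}C_1^{-2}$, induction gives $C_1^2p_n\le\exp\{-(3/2)^n\}$, and i) follows.

Likewise, the probability $p_n'$ that $B(0,s_n)$ contains no marked point satisfies $p'_{n+1}\le(p_n')^{3/2}$ and $p_0'\le1-p$. This proves ii).
\end{proof}

We turn to the levels \eqref{window}. Clearly $h_-(\ell)\le h_+(\ell)$. By the main theorem of \cite{DGRS}, $\IP[\Ex^h(0,\ell)]\to0$ for $h>h_*$ and $\IP[\Un^h(0,\ell)]\to1$ for $h<h_*$. In the latter case also $\IP[\Ex^h(0,\ell)]\to1$, since an infinite cluster exists. Therefore
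\begin{equation}\label{conv}
h_-(\ell)\longrightarrow h_*\quad\text{and}\quad h_+(\ell)\longrightarrow h_*\qquad\text{as }\ell\to\infty.
\end{equation}

Shifting the field by $\delta$ on $B(0,4\ell)$ has relative entropy $\frac12\delta^2\capa_{\IZ^d}(B(0,4\ell))$. By Pinsker's inequality, the probabilities in \eqref{window} are continuous in $h$, and they change by at most $c_0$ when $h$ changes by
\[
\delta_\ell=c_1\ell^{-(d-2)/2},
\]
for a suitable $c_1=c_1(d)>0$. This is the mechanism behind the correlation length bound of \cite{CCFS}. In particular $\IP[\Ex^{h_+(\ell)}(0,\ell)]=c_0$, and
\begin{align}
\IP[\Ex^h(0,\ell)]&\le2c_0&&\text{for }h=h_+(\ell)-\delta_\ell,\label{sub0}\\
\IP[\Ex^h(0,\ell)\cap\Un^h(0,\ell)]&\ge1-2c_0&&\text{for }h=h_-(\ell)+\delta_\ell.\label{sup0}
\end{align}

We say that a property holds \emph{with overwhelming probability} if it fails with probability $O(N^{-k})$ for every $k$. Let $\ell=[N^a]$ and $r=[N^{a'}]$ with $0<a<a'<1$. Then, under $\IP$, with overwhelming probability,
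\begin{align}
&\{\vp\ge h_+(\ell)-\delta_\ell\}\cap B(0,2N)\text{ contains no path of diameter at least }r,\label{sub}\\
&|M_r\vp|\le\sigma_r:=r^{-(d-2)/2}\log N\quad\text{on }B(0,2N).\label{small}
\end{align}
For \eqref{sub}, note that the points of $\IL$ nearest to the sites of such a path form a $*$-path along which $\Ex$ occurs. Then use \eqref{sub0} and Lemma \ref{renorm} i). The bound \eqref{small} follows from \eqref{Mr} and a union bound.

We now construct the couplings. The first one uses F\"ollmer's drift \cite{Fo}, \cite{Le}. What matters for us is that the drift has a sign.

\begin{lem}[superharmonic shift]\label{foll}
Let $\cA$ be a decreasing event of positive probability that depends on $\vp|_{B(0,N)}$. There is a probability $\IQ$ governing a field $\vp$ of law $\IP[\,\cdot\,|\cA]$, a field $\vp^0$ of law $\IP$, and a finite random measure $\mu\ge0$ on $B(0,N)$, such that
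\begin{equation}\label{shift}
\vp=\vp^0-U,\qquad U=g\mu,\qquad E^{\IQ}[\cE(U,U)]\le-2\log\IP[\cA].
\end{equation}
\end{lem}

\begin{proof}
Write $\Lambda=B(0,N)$. Let $(Y_t)_{0\le t\le1}$ be a Brownian motion in $\IR^\Lambda$, started at $0$, with covariance $t\,g|_{\Lambda\times\Lambda}$. For $t<1$, the function $p_t(\xi)=P[Y_1\in\cA\,|\,Y_t=\xi]$ is smooth, positive and non-increasing in each coordinate. So $\mu_t=-\nabla\log p_t(Y_t)$ is non-negative.

Let $\IQ=P[\,\cdot\,|Y_1\in\cA]$. Its density on $\sigma(Y_s,s\le t)$ is $p_t(Y_t)/\IP[\cA]$. By Girsanov's theorem, $W_t=Y_t+\int_0^tg\mu_s\,ds$, $t<1$, is a $\IQ$-Brownian motion with the same covariance, and
\[
\frac12E^{\IQ}\Big[\int_0^t\langle\mu_s,g\mu_s\rangle\,ds\Big]=E^{\IQ}\Big[\log\frac{p_t(Y_t)}{\IP[\cA]}\Big]\le-\log\IP[\cA].
\]
Let $t\uparrow1$ and set $\mu=\int_0^1\mu_s\,ds$. Then $Y_1=W_1-g\mu$ on $\Lambda$, and the bound in \eqref{shift} follows from Jensen's inequality. To obtain $\vp$ and $\vp^0$ on $\IZ^d$, add to $\Pi_\Lambda Y_1$ and $\Pi_\Lambda W_1$ the same independent free field with zero boundary condition on $\Lambda$. Since $\Pi_\Lambda g\mu=g\mu$, the identity in \eqref{shift} holds everywhere.
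\end{proof}

The other two couplings come from the Markov property. Let $\cC_N'$ consist of $B(0,N-R)$ and of the sites joined to it by a path in $B(0,N)$ whose sites outside $B(0,N-R)$ are open. Let $\cK_1$ be the union of $B(0,N)^c$, of $\cC_N$ and of the neighbors of $\cC_N$. Let $\cK_2$ be the union of $\cC_N'$ and of its neighbors.

\begin{lem}[harmonic shifts]\label{markov}
Let $\cA=\cA_N$ be admissible. On an extension of the space of Lemma \ref{foll} there are fields $\vp^1,\vp^2$, each of law $\IP$, such that
\begin{equation}\label{harm}
\vp=\vp^i-F^i,\qquad F^i\text{ is harmonic outside }\cK_i,\qquad i=1,2.
\end{equation}
Moreover, $F^2$ tends to $0$ at infinity, and $\vp^1$ is independent of $\cC_N$.
\end{lem}

\begin{proof}
An admissible event is decreasing, so Lemma \ref{foll} applies. For each value $D$ of $\cC_N$, the event $\cA_N\cap\{\cC_N=D\}$ depends only on the field on the corresponding set $\cK_1$. The same holds for $\cC_N'$ and $\cK_2$. Indeed, an open path in $B(0,N)$ that starts in $B(0,N-R)$ stays in $\cC_N'$, so the field on $\cC'_N$ determines $\cC_N\cap B(0,N-R)$.

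Hence, under $\IQ$ and given the respective cluster, $\vp-\Pi_{\cK_i}\vp$ is a free field with zero boundary condition on $\cK_i$. Let $\wt\vp$ be an independent free field, and set $F^i=\Pi_{\cK_i}(\wt\vp-\vp)$. Given the respective cluster, $\vp^i=\vp+F^i$ has law $\IP$. Finally, $F^2$ tends to $0$ at infinity because $\cK_2$ is finite.
\end{proof}

Since $\{\vp\ge\alpha\}=\{\vp^1\ge\alpha+F^1\}$, we think of $\alpha+F^1(x)$ as the level at the site $x$ of the hole.

\section{Two potential-theoretic estimates}

The first estimate is set in $\IR^d$. In its statement and proof, distances are Euclidean and $B_2(z,s)$ denotes the Euclidean ball. We use the smooth superharmonic kernels
\[
k_s(z)=(s^2+|z|^2)^{-(d-2)/2}.
\]

We recall the monotonicity formula of \cite{ACF}, see also Chapter 12 of \cite{CS}. Let $w_1,w_2\ge0$ be continuous and subharmonic on $B_2(y,D)$, with $w_1w_2=0$ and $w_1(y)=w_2(y)=0$. Set $I_i(t)=\int_{B_2(y,t)}|\nabla w_i|^2|z-y|^{2-d}dz$. Then $t^{-4}I_1(t)I_2(t)$ is non-decreasing, and $I_i(D/2)\le C\sup_{B_2(y,D)}w_i^2$. Testing the measure $\Delta w_i$ against a cut-off function and using the Cauchy--Schwarz inequality, one has $\Delta w_i(B_2(y,t))\le Ct^{d-2}I_i(2t)^{1/2}$. Therefore, for $t\le D/4$,
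\begin{equation}\label{acf}
\Delta w_1(B_2(y,t))\;\Delta w_2(B_2(y,t))\le C\,t^{2d-2}D^{-2}\sup_{B_2(y,D)}w_1\ \sup_{B_2(y,D)}w_2.
\end{equation}
This use of the formula is familiar from the study of two-sided harmonic measure, see \cite{KPT}.

\begin{prop}[maximum principle]\label{mp}
Let $\mu\ge0$ be a finite measure with compact support in $\IR^d$, and let $u=k_s*\mu$. Assume that every point of $\supp\mu$ lies within distance $s$ of $\{u\le1\}$. If $x$ is at distance at least $\rho\ge s$ from $\supp\mu$, then
\begin{equation}\label{mpeq}
u(x)\le1+Cs/\rho.
\end{equation}
\end{prop}

\begin{proof}
By translation and scaling, we take $x=0$ and $s=1$, and we write $k=k_1$. Since $k(z+e)\le Ck(z)$ for $|e|\le1$, we have $u\le C$ on $\supp\mu$. If $y$ is a point of $\supp\mu$ nearest to $0$, then $|y-y'|\le2|y'|$ for all $y'\in\supp\mu$. So $u(0)\le Cu(y)\le C$. We may therefore assume that $\rho$ is large and that $u(0)>1$.

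Pick a regular value $\lambda\in(1,2\wedge u(0))$ of the smooth function $u$. The component $\Omega$ of $0$ in $\{u>\lambda\}$ is a bounded smooth domain. Let $G$ be its Green function with pole at $0$, extended by zero, and let $v=(\lambda-u)_+$. Then
\[
Gv=0,\qquad0\le G(z)\le C|z|^{2-d},\qquad0\le v\le2.
\]
Further, $\Delta G=\omega-\delta_0$, where $\omega$ is the harmonic measure of $\Omega$, and $\omega'=\Delta v$ is a non-negative measure on whose support $G$ vanishes.

Since $-\Delta k(z)=d(d-2)(1+|z|^2)^{-(d+2)/2}$, Green's formula gives
\begin{equation}\label{dy}
u(0)-\lambda=\int G\,(-\Delta u)\,dz\le C\sum_{t\in\{1,2,4,\dots\}}t^{-d-2}\int G(z)\,\mu(B_2(z,t))\,dz.
\end{equation}
By superharmonicity, $\int_{B_2(y,t)}|z|^{2-d}dz\le Ct^d|y|^{2-d}$. So the last integral in \eqref{dy} is at most $Ct^du(0)\le Ct^d$. For any fixed $c$, the terms with $t\ge c\rho$ thus contribute at most $C\rho^{-2}$. We bound the remaining terms in two steps. We write $\bar f_t(z)$ for the mean of $f$ over $B_2(z,t)$.

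\smallskip
\emph{Step 1: the charge is dominated by $v$.} We claim that for a constant $A$, all $t\ge1$ and all $z$,
\begin{equation}\label{step1}
\mu(B_2(z,t))\le Ct^{d-2}\,\bar v_{(A+2)t}(z).
\end{equation}
If the left-hand side is positive, there is $y\in B_2(z,2t)$ with $u(y)\le1$. The function $k-\bar k_{At}$ is non-negative. For $A$ large it is at least $ct^{2-d}$ on $B_2(0,3t)$, because $\bar k_{At}\le C(At)^{2-d}$. Hence
\[
\bar v_{At}(y)\ge u(y)-\bar u_{At}(y)=(k-\bar k_{At})*\mu(y)\ge ct^{2-d}\mu(B_2(z,t)),
\]
and \eqref{step1} follows.

\smallskip
\emph{Step 2: $G$ and the local means of $v$ overlap little.} We claim that for $t\le\rho/100$,
\begin{equation}\label{step2}
J(t):=\int_{|z|\ge\rho/2}G(z)\,\bar v_t(z)\,dz\le Ct^3/\rho.
\end{equation}
If a continuous subharmonic function $w$ vanishes at $y$, then by the Riesz decomposition its mean over any sphere of center $y$ and radius at most $t$ is bounded by $C\int_{B_2(y,t)}|y-y'|^{2-d}\Delta w(dy')$. We apply this first to $v$ at the points of $\Omega$, and then to $G$ at the points of $\supp\omega'$. This yields
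\begin{align*}
J(t)&\le C\int_{|y|\ge\rho/3}\omega'(dy)\int_{B_2(y,t)}|z-y|^{2-d}G(z)\,dz\\
&\le Ct^2\iint_{|y-y'|\le t,\ |y'|\ge\rho/4}|y-y'|^{2-d}\,\omega'(dy)\,\omega(dy').
\end{align*}
Let $q(\tau)$ be the $\omega'\otimes\omega$-measure of $\{|y-y'|\le\tau,\ |y'|\ge\rho/4\}$. Summing over $\tau=2^{-j}t$, $j\ge0$, we see that \eqref{step2} follows from
\begin{equation}\label{q}
q(\tau)\le C\tau^{d-1}/\rho\qquad\text{for }0<\tau\le t.
\end{equation}

To prove \eqref{q}, let $(y_i)$ be a maximal $\tau$-separated subset of $\supp\omega\cap\{|y|\ge\rho/4\}$, and put $Q_i=B_2(y_i,2\tau)$. These balls have bounded overlap, and $q(\tau)\le\sum_i\omega(Q_i)\omega'(Q_i)$. Fix $D\ge\rho/4$ and consider the indices with $D\le|y_i|<2D$. Both $G$ and $v$ vanish at $y_i\in\partial\Omega$. So \eqref{acf}, applied in $B_2(y_i,D/2)$, gives
\[
\omega(Q_i)\,\omega'(Q_i)\le C\tau^{2d-2}D^{-d}.
\]
Moreover, $\omega$ has mass $1$, and $\omega'(B_2(0,3D))\le CD^{d-2}$ because $0\le v\le2$. By the Cauchy--Schwarz inequality, these indices contribute at most
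\[
C\tau^{d-1}D^{-d/2}\Big(\sum_i\omega(Q_i)\Big)^{1/2}\Big(\sum_i\omega'(Q_i)\Big)^{1/2}\le C\tau^{d-1}/D.
\]
Summing over $D=2^j\rho/4$ proves \eqref{q}, and hence \eqref{step2}.

\smallskip
We return to \eqref{dy} and consider $t\le\rho/(100(A+2))$. The integrand vanishes for $|z|<\rho/2$. By \eqref{step1} and \eqref{step2}, the term of index $t$ is at most $Ct^{-4}J((A+2)t)\le C/(t\rho)$. Thus $u(0)-\lambda\le C/\rho$. By Sard's theorem we can let $\lambda\downarrow1$.
\end{proof}

The second estimate is set in $\IZ^d$. The idea of tracking the dyadic scales in which a set has non-degenerate local density comes from \cite{NS}. We combine it with a pointwise Hardy inequality in the spirit of \cite{Ha} and with Agmon's exponential weights \cite{Ag}.

\begin{prop}[solidification with a polynomial rate]\label{sol}
There is $\gamma=\gamma(d)>0$ with the following property. Let $\rho\ge10$, $L\ge1$, and $B(x,\rho)\subseteq O\subseteq B(0,N)$. Let $A\subseteq\IZ^d$ be such that every site of $O$ with a neighbor outside $O$ is within distance $L$ of $A$. Then
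\begin{equation}\label{soleq}
P_x[H_A=\infty]\le C\,(N/\rho)^{(d-2)/2}\,(L^{3d}/\rho)^\gamma.
\end{equation}
\end{prop}

\begin{proof}
Consider those scales $s_j=2^j\lceil12L^{3d}\rceil$, $0\le j<J$, that do not exceed $\rho/2$. Note that $2^J\ge c\rho/L^{3d}$. Let $\pi_j(y)$ be the proportion of sites of $B(y,s_j)$ that belong to $O$. It changes by at most $1/s_j$ between neighboring sites. Define
\[
m(y)=\max\big\{1/s_j;\ \pi_j(y)\in[\tfrac14,\tfrac34]\big\},
\]
with $m(y)=0$ if there is no such $j$.

\smallskip
\emph{Step 1: a Hardy inequality.} We show that for finitely supported $f\ge0$ vanishing on $A$,
\begin{equation}\label{hardy}
\sum_ym(y)^2f(y)^2\le C\,\cE(f,f).
\end{equation}
Write $|\nabla f|(y)=\sum_{y'\sim y}|f(y')-f(y)|$ and $\Phi=(\cM(|\nabla f|^{3/2}))^{2/3}$, where $\cM$ is the centered Hardy--Littlewood maximal operator. Since $\cM$ is bounded on $\ell^{4/3}(\IZ^d)$, it suffices to prove that
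\begin{equation}\label{point}
f(y)\le Cs\,\Phi(y)\qquad\text{when }s=s_j\text{ and }\pi_j(y)\in[\tfrac14,\tfrac34].
\end{equation}

Let $B=B(y,s)$. Under the uniform law on $B$, the function $1_O$ has variance at least $\frac3{16}$. By the Efron--Stein inequality, in some coordinate direction a proportion at least $\frac3{4d}$ of the lattice lines of $B$ meet both $O$ and $O^c$. Let $B'$ be the union of these lines. On each of them pick a site of $O$ with a neighbor outside $O$, and let $Z$ be the set of chosen sites.

For $z\in Z$ we have $f(z)\le\sum_{B(z,L)}|\nabla f|$. By H\"older's inequality,
\[
\sum_{z\in Z}f(z)\le C(s^{d-1}L^d)^{1/3}\Big(L^d\sum_{B(y,2s)}|\nabla f|^{3/2}\Big)^{2/3}\le CL^ds^{d-1/3}\Phi(y)\le Cs^d\Phi(y),
\]
where we used $s\ge L^{3d}$. On the line of $z$, the function $f$ is at most $f(z)$ plus the sum of $|\nabla f|$ over the line. Hence the mean of $f$ on $B'$ is at most $Cs\Phi(y)$. Since $|B'|\ge c|B|$, the $\ell^1$-Poincar\'e inequality gives the same bound for the mean of $f$ on $B$. The Poincar\'e inequality on the boxes $B(y,2^{-i}s)$, $i\ge0$, shows that $f(y)$ differs from this mean by at most $Cs\Phi(y)$. This proves \eqref{point} and \eqref{hardy}.

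\smallskip
\emph{Step 2: an exponential weight.} The function $w(y)=P_y[H_A=\infty]$ vanishes on $A$ and is harmonic outside $A$. Thus $\cE(w,w\zeta^2)=0$ for finitely supported $\zeta$, and expanding the square gives
\begin{equation}\label{gs}
\cE(w\zeta,w\zeta)=\frac1{2d}\sum_{\{y,y'\}}w(y)w(y')\big(\zeta(y)-\zeta(y')\big)^2.
\end{equation}
The function $m$ vanishes outside $B(0,2N)$. First take for $\zeta$ a linear cut-off between $B(0,2N)$ and $B(0,3N)$. Then \eqref{hardy} and \eqref{gs} yield
\begin{equation}\label{base}
\sum m^2w^2\le CN^{d-2}.
\end{equation}

Next, let $\chi$ equal $0$ on $[0,\frac13]$ and $1$ on $[\frac23,1]$, and be affine in between. Set $S=\sum_{j<J}\chi(\pi_j)$. Then $S=J$ on $B(x,\rho/2)$ and $S=0$ outside $B(0,2N)$. If $\chi(\pi_j)$ differs at two neighbors $y,y'$, then both $\pi_j(y)$ and $\pi_j(y')$ lie in $[\frac14,\frac34]$. Summing a geometric series, we find
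\[
|S(y)-S(y')|\le6\,\big(m(y)\wedge m(y')\big).
\]
We now take $\zeta=e^{\theta S}-1$, with $0<\theta\le1$. By \eqref{gs}, \eqref{base} and \eqref{hardy},
\[
\cE(w\zeta,w\zeta)\le C\theta^2\sum m^2w^2(1+\zeta)^2\le C\theta^2\big(N^{d-2}+\cE(w\zeta,w\zeta)\big).
\]
For a small $\theta=\theta(d)$, this gives $\cE(w\zeta,w\zeta)\le N^{d-2}$.

Finally, $w$ is subharmonic, so $w(x)\le M_rw(x)$ for $r=[\rho/4]$. By \eqref{Mr},
\[
(e^{\theta J}-1)\,w(x)\le M_r(w\zeta)(x)\le C(N/\rho)^{(d-2)/2}.
\]
Since $w\le1$, the claim follows with $\gamma=\theta/\log2$.
\end{proof}

\section{The level inside the hole}

In this section we prove \eqref{main}, on the slightly larger set
\[
\wh\cH_N=\big\{x;\ B(x,R/2)\subseteq B(0,N-R)\setminus\cC_N\big\},
\]
which contains the $R/2$-neighborhood of $\cH_N$. We work under the measure $\IQ$ of Lemmas \ref{foll} and \ref{markov}. All estimates are uniform in the admissible event, and $N$ is assumed large.

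\begin{thm}[upper bound]\label{upper}
Let $0<a<2/d$ and $\ell=[N^a]$. With overwhelming probability,
\begin{equation}\label{up}
\alpha+F^1(x)\le h_+(\ell)\qquad\text{for all }x\in\wh\cH_N.
\end{equation}
\end{thm}

\begin{proof}
Since $a<2/d$, we can choose $a'$ with $a<a'<1-a(d-2)/2$. With $r=[N^{a'}]$, we have by \eqref{R}
\begin{equation}\label{errors}
\frac rR+\frac NR\,\sigma_r=o(\delta_\ell).
\end{equation}
Put $\lambda=h_+(\ell)-\delta_\ell-\alpha$, which tends to $h_*-\alpha>0$. We work on the event where $\vp^0$ satisfies \eqref{sub} and $\vp^0,\vp^1,\vp^2$ satisfy \eqref{small}. The rest of the proof is deterministic.

By \eqref{shift} and \eqref{sub},
\begin{equation}\label{warm}
\text{every open path in $B(0,2N)$ of diameter at least $r$ meets $\{U\le\lambda\}$.}
\end{equation}
Let $V=M_rU=g(M_r\mu)$. Superharmonicity gives $V\le U$. Since $U-F^i=\vp^0-\vp^i$, we also have
\begin{equation}\label{close}
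|V-M_rF^i|\le2\sigma_r\quad\text{on }B(0,2N),\qquad i=1,2.
\end{equation}

Fix $x\in\wh\cH_N$. Let $\Sigma$ be the set of sites of $B(0,2N)\setminus B(x,R/4)$ within distance $3r$ of $\{U\le\lambda\}$. Put $B_1=B(0,N-3r)$ and $B_2=B(0,N-R+3r)$. We claim that
\begin{equation}\label{twoharm}
M_rF^1\text{ is harmonic on }B_1\setminus\Sigma,\qquad M_rF^2\text{ is harmonic on }B_2^c\setminus\Sigma.
\end{equation}
Suppose that $M_rF^1$ is not harmonic at $y\in B_1$. Then $y$ is within distance $r+2$ of some $z\in\cC_N$, and in particular $y\notin B(x,R/4)$. The site $z$ is at distance at least $2r-2$ from $S_N$. So it starts an open path in $B(z,r)$ of diameter at least $r$, and \eqref{warm} gives $y\in\Sigma$.

Similarly, if $M_rF^2$ is not harmonic at $y\notin B_2$, then $y$ is within distance $r+2$ of some $z\in\cC_N'$ at distance at least $2r-2$ from $B(0,N-R)$. Again \eqref{warm} applies. Since $B(x,R/4)\subseteq B_2$, we get $y\in\Sigma$. This proves \eqref{twoharm}.

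We next show that
\begin{equation}\label{sweep}
V(x)\le\Pi_\Sigma V(x)+C\frac NR\,\sigma_r.
\end{equation}
Start the walk at $x$ and let $\tau_0=0$. For even $k$, let $\tau_{k+1}$ be the first exit time from $B_1$ after $\tau_k$. For odd $k$, let $\tau_{k+1}$ be the first entrance time in $B_2$ after $\tau_k$. Both $V$ and $M_rF^2$ are bounded and tend to $0$ at infinity, and we give them the value $0$ at $X_\infty$. Between $\tau_k\wedge H_\Sigma$ and $\tau_{k+1}\wedge H_\Sigma$, we apply optional stopping to $M_rF^1(X)$ for even $k$ and to $M_rF^2(X)$ for odd $k$. By \eqref{close} and \eqref{twoharm},
\[
E_x\big[V(X_{\tau_k\wedge H_\Sigma})-V(X_{\tau_{k+1}\wedge H_\Sigma})\big]\le4\sigma_r\,P_x[\tau_k<\infty].
\]
From outside $B_1$, the walk leaves $B(0,2N)$ before entering $B_2$ with probability at least $cR/N$, by the gambler's ruin estimate for one coordinate. It then avoids $B_2$ forever with probability at least $c$. Hence $\sum_kP_x[\tau_k<\infty]\le CN/R$, and \eqref{sweep} follows by summing over $k$.

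By the symmetry of the Green function of the walk killed on $\Sigma$, we have $\Pi_\Sigma V=g\wh\mu$, where
\[
\wh\mu(y)=\sum_zM_r\mu(z)\,P_z[H_\Sigma<\infty,\,X_{H_\Sigma}=y]
\]
is a non-negative measure on $\Sigma$. Moreover, $g\wh\mu\le V\le U$.

Let $s=3r\sqrt d$. By \eqref{green}, for large $N$,
\begin{equation}\label{kernels}
a_dk_s\le g\ \text{ on }\IZ^d,\qquad g(z)\le(1+Cs^2/R^2)\,a_dk_s(z)\ \text{ for }|z|\ge R/4.
\end{equation}
For the first inequality, use $k_s(z)\le|z|^{2-d}(1-cs^2/|z|^2)$ when $|z|\ge s$, and $k_s(z)\le s^{2-d}\wedge2^{-1/2}|z|^{2-d}$ when $|z|\le s$.

Thus $u=\lambda^{-1}a_d\,k_s*\wh\mu$ is at most $1$ on $\{U\le\lambda\}$, and every point of $\Sigma$ is within Euclidean distance $s$ of that set. Proposition \ref{mp} applies with $\rho=R/4$. Together with \eqref{kernels}, it gives
\[
\Pi_\Sigma V(x)\le\lambda+Cr/R.
\]
Since $F^1$ is harmonic on $B(x,r)$, we have $F^1(x)=M_rF^1(x)$. By \eqref{close}, \eqref{sweep} and \eqref{errors}, we conclude that $F^1(x)\le\lambda+o(\delta_\ell)$, uniformly in $x$. This proves \eqref{up}.
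\end{proof}

We come to the lower bound. With $\gamma$ as in Proposition \ref{sol}, we fix $\kappa\in(0,\frac1{2d})$ so small that
\begin{equation}\label{kappa}
\kappa(d-2)+\gamma(6d+1)\kappa<\gamma.
\end{equation}

\begin{thm}[lower bound]\label{lower}
Let $0<a\le\kappa$ and $\ell=[N^a]$. For any event $\cA$ as in Lemma \ref{foll}, with overwhelming probability,
\begin{equation}\label{lowU}
\alpha+U(x)\ge h_-(\ell)+\tfrac12\delta_\ell\quad\text{for all $x\in B(0,N)$ at distance more than $N^{1-\kappa}$ from $\cC_N$.}
\end{equation}
For admissible events, with overwhelming probability,
\begin{equation}\label{low}
\alpha+F^1(x)>h_-(\ell)\qquad\text{for all }x\in\wh\cH_N.
\end{equation}
\end{thm}

\begin{proof}
Let $h=h_-(\ell)+\delta_\ell$ and $L=\ell^2$. Call $z\in\IL=\ell\IZ^d$ \emph{good} if $\Ex^h(z,\ell)\cap\Un^h(z,\ell)$ occurs for $\vp^0$, and \emph{bad} otherwise. By \eqref{sup0} and Lemma \ref{renorm} i), with overwhelming probability every $*$-component of bad points that meets $B(0,3N)$ has diameter at most $L$. We work on this event. We first show that
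\begin{equation}\label{follow}
\begin{array}{l}
\text{for any path $\pi$ in $B(0,2N)$, there is a path in $\{\vp^0\ge h\}$ that stays within distance}\\
\text{$10L$ of $\pi$, and starts and ends within distance $10L$ of the respective ends of $\pi$.}
\end{array}
\end{equation}

For $y\in3L\IZ^d$ within distance $3L$ of $B(0,2N)$, let $Y_y$ be the union of $\IL\cap B(y,4L)$ and of the bad $*$-components that meet $B(y,4L+\ell)$. Let $\Gamma_y$ be the set of points of the infinite component of $\IL\setminus Y_y$ that are at distance $\ell$ from $Y_y$. These points are good and lie in $B(y,6L)$. Since $Y_y$ is finite and $*$-connected, $\Gamma_y$ is connected in $\IL$, by Lemma 2.23 of \cite{Ke} (see also \cite{Ti}).

If $y'=y+3Le$ with $e$ a unit lattice vector, then $\Gamma_y$ and $\Gamma_{y'}$ intersect. Indeed, approach $Y_{y'}$ from the two ends of the line $y+\ell\IZ e$. From one end we find a point of $\Gamma_{y'}$ in $B(y,3L)$, hence in $Y_y$. From the other we find a point of $\Gamma_{y'}$ outside $B(y,6L)$. A path in $\Gamma_{y'}$ from the second point to the first visits $\Gamma_y$ just before it enters $Y_y$.

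So the union of the sets $\Gamma_y$, over the cubes $y+[0,3L)^d$ visited by $\pi$, is a connected set of good points. It lies within distance $9L$ of $\pi$ and comes within distance $9L$ of both ends. For neighboring good points $z,z'$, the paths provided by the events $\Ex^h$ are connected in $B(z,4\ell)$. This proves \eqref{follow}.

Now let $x$ be as in \eqref{lowU}. Put $\rho=\frac12N^{1-\kappa}$ and $A=\{U>h-\alpha\}$. Let $O$ consist of $B(x,\rho)$ and of all sites joined to it by a path that stays at distance more than $10L$ from $A$. Every site of $O$ with a neighbor outside $O$ is within distance $10L+1$ of $A$.

We claim that $O\subseteq B(0,2N)$. Otherwise \eqref{follow} gives a path in $\{\vp^0\ge h\}\setminus A$ from $B(x,2\rho)$ to the complement of $B(0,N)$. This path is open by \eqref{shift}, so $\cC_N$ meets $B(x,2\rho)$, contrary to the choice of $x$.

Proposition \ref{sol} and \eqref{kappa} now yield
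\[
P_x[H_A=\infty]\le CN^{\kappa(d-2)/2+\gamma(6d\kappa-1+\kappa)}=o(\delta_\ell).
\]
Since $U$ is non-negative and superharmonic, $U(x)\ge(h-\alpha)P_x[H_A<\infty]$. This proves \eqref{lowU}.

For \eqref{low}, take $r=[N^{1/2}]$, so that $\sigma_r=o(\delta_\ell)$, and assume \eqref{small} for $\vp^0$ and $\vp^1$. If $x\in\wh\cH_N$, then \eqref{lowU} holds on $B(x,r+1)$. Hence
\[
F^1(x)=M_rF^1(x)\ge M_rU(x)-2\sigma_r>h_-(\ell)-\alpha.\qedhere
\]
\end{proof}

\section{Components inside the hole, and the cost of the hole}

We first prove \eqref{large} and \eqref{nonun}.

\begin{thm}[components inside the hole]\label{comp}
Under $\IP[\,\cdot\,|\cA_N]$, the following statements hold with overwhelming probability, uniformly over admissible events $\cA_N$.
\begin{itemize}
\item[\rm i)] Let $0<a<2/d$ and $a<a'<1$. For every $x$ within distance $R/4$ of $\cH_N$, the box $B(x,N^{a'})$ contains an open path of diameter at least $N^a$, and this path belongs to a finite component of $E^{\ge\alpha}$.
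\item[\rm ii)] Let $0<a_1<a<a_2<\kappa$ and $\ell=[N^a]$. Then \eqref{nonun} holds.
\end{itemize}
\end{thm}

\begin{proof}
i) Choose $a''\in(a,a'\wedge\frac2d)$ and $\ell=[N^{a''}]$. The event $\Ex^{h_+(\ell)}(0,\ell)$ has probability $c_0$. By Lemma \ref{renorm} ii) and a union bound, with overwhelming probability each box $B(x,N^{a'})$, $x\in B(0,N)$, contains a path in $\{\vp^1\ge h_+(\ell)\}$ of diameter at least $\ell/2\ge N^a$. For $x$ as in the statement, the box lies in $\wh\cH_N$. So the path is open by Theorem \ref{upper}. Its component is finite because the path avoids $\cC_N$.

ii) Let $\eta=N^{-1/2}$. For $h\in\eta\IZ\cap(h_-(\ell),h_*+1]$, call $z\in\ell\IZ^d$ \emph{$h$-marked} if the event $\Ex^h(z,\ell)\cap\Un^h(z,\ell)$ fails for $\vp^1$, and $|\vp^1-h|>2\eta$ on $B(z,4\ell)$. By \eqref{window} and $\kappa<\frac1{2d}$, this has probability at least $c_0-C\ell^d\eta\ge c_0/2$. By Lemma \ref{renorm} ii), with overwhelming probability each box $B(x,N^{a_2})$, $x\in B(0,N)$, contains an $h$-marked point for each such $h$. We also assume \eqref{up} and \eqref{low}, as well as i) with the exponents $a_1$ and $(a_1+a)/2$.

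Let $x\in\cH_N$. The function $F^1$ is harmonic and bounded by $C$ on $B(x,R/2)$. By the gradient estimate (\cite{LL}, Theorem 6.3.8), its oscillation on $B(x,2N^{a_2})$ is at most $CN^{a_2}/R\le\eta$. Choose $h\in\eta\IZ$ with $0\le h-\alpha-F^1(x)<\eta$. By \eqref{up}, \eqref{low} and \eqref{conv}, this $h$ lies in the above range. Take an $h$-marked point $z\in B(x,N^{a_2})$. On $B(z,4\ell)$, the sets $\{\vp\ge\alpha\}$ and $\{\vp^1\ge h\}$ coincide. So $\Ex^\alpha(z,\ell)$ or $\Un^\alpha(z,\ell)$ fails for $\vp$.

If $\Un^\alpha(z,\ell)$ fails, we are done. Suppose that $\Ex^\alpha(z,\ell)$ fails. By i), there are open paths of diameter at least $N^{a_1}$ in $B(z,\ell/10)$ and in $B(z+[3\ell/2]e_1,\ell/10)$, where $e_1$ is the first basis vector. The component of the first path cannot leave $B(z,\ell)$. So the two paths are not connected.
\end{proof}

We finish with the cost of a hole, for the event exactly as defined in \cite{Sz19}.

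\begin{thm}[cost of the hole]\label{cost}
Let $1-\kappa<b<1$ and $0<a\le\kappa$, with $a(d-2)<2(1-b)$. Let $\nu>0$ be such that $B_\nu\subseteq(-1,1)^d$. Then \eqref{costintro} holds with $\ell=[N^a]$ for all large $N$.
\end{thm}

\begin{proof}
The event $\cA=\{|\wt\cW_N|\ge\nu N^d\}$ is decreasing and depends on $\vp|_{B(0,N)}$.

For the right-hand inequality, we use the change of measure of \cite{Sz19}, at the level $h_+(\ell)-\delta_\ell$. Let $\rho_\nu$ be the radius of $B_\nu$, let $D=\{x\in\IZ^d;|x|\le\rho_\nu N+3dN^b\}$, and let $\lambda=h_+(\ell)-\delta_\ell-\alpha$. Let $\wt\IP$ be the law of $\vp-\lambda P_\cdot[H_D<\infty]$. By \eqref{sub}, with $\wt\IP$-probability at least $1-\frac1N$, the set $D$ contains no open path of diameter at least $[N^b]$. In that case $\cC_N$ contains no site $y$ with $B(y,N^b)\subseteq D$. So $\wt\cW_N$ contains all sites with $|x|\le\rho_\nu N+dN^b$, and $\cA$ occurs.

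By Proposition 6.5.2 of \cite{LL}, the relative entropy of $\wt\IP$ with respect to $\IP$ is
\[
H=\frac{\lambda^2}2\capa_{\IZ^d}(D)=\frac{\lambda^2}{2d}\capa(B_\nu)N^{d-2}\big(1+O(N^{b-1})\big).
\]
The entropy inequality gives $-\log\IP[\cA]\le(H+\frac1e)/\wt\IP[\cA]-\log\wt\IP[\cA]$. Since $N^{b-1}=o(\delta_\ell)$, the right-hand inequality in \eqref{costintro} follows.

For the left-hand inequality, apply Lemma \ref{foll} to $\cA$ and put $\lambda'=h_-(\ell)+\frac12\delta_\ell-\alpha$. Let $\bar U$ be the multilinear interpolation of $U$ on the unit cubes. By convexity, $\cE(U,U)\ge\frac1{2d}\int|\nabla\bar U|^2$. By \eqref{lowU}, with probability at least $1-\frac1N$ we have $\bar U\ge\lambda'$ on $\wt\cW_N+[0,1]^d$, a set of volume at least $\nu N^d$. Balls minimize capacity at fixed volume. So on this event
\[
\cE(U,U)\ge\frac{(\lambda')^2}d\capa(B_\nu)N^{d-2}.
\]
Since $\frac1N=o(\delta_\ell)$, the claim follows from the inequality in \eqref{shift}.
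\end{proof}

\begin{rmk}
1) By \eqref{conv}, \eqref{up} and \eqref{low}, $\sup_{\wh\cH_N}|\vp-\vp^1+h_*-\alpha|$ tends to $0$ in probability. So on bounded scales the interior of the hole looks like the critical set $E^{\ge h_*}$. Write $\theta(h)$ for the probability that $0$ belongs to an infinite component of $E^{\ge h}$. Comparing with $\{\vp^1\ge h_-(\ell)\}$ in boxes of a fixed large size, we see that for any $k_N\to\infty$, the conditional expectation of the number of sites of $\cH_N$ in components of diameter at least $k_N$ is at most $(\theta(h_*)+o(1))|B(0,N)|$. If $\theta(h_*)=0$, as is expected, no component occupies a macroscopic volume in the hole.

2) The exponent $2/d$ comes from balancing the error $\ell/N$ of the maximum principle against $\delta_\ell$. Heuristically, it is also the natural exponent for the width of the boundary of the hole. Outside the hole the level has slope of order $1/N$, so gradient percolation (see \cite{No} for the planar case) suggests a width $N^{\nu_c/(1+\nu_c)}$, with $\nu_c$ the correlation length exponent. The prediction $\nu_c=2/(d-2)$ of \cite{We}, for $d\le6$, gives $N^{2/d}$. We do not claim that \eqref{large} is optimal.

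3) The unconstrained layer in \eqref{adm} is used only through the field $F^2$, in the proof of Theorem \ref{upper}. The sites of $S_N$ belong to $\cC_N$ by convention, so \eqref{warm} says nothing about them. Some restriction is necessary: conditioning on $\cC_N=S_N$ imposes a hard wall along $S_{N-1}$.

4) For random interlacements and for the simple random walk, Propositions \ref{mp} and \ref{sol} remain available. The main missing ingredient is a substitute for the exact couplings of Lemmas \ref{foll} and \ref{markov}. \hfill$\square$
\end{rmk}

\begin{thebibliography}{99}\small

\bibitem{Ag} S.~Agmon. \emph{Lectures on exponential decay of solutions of second-order elliptic equations}. Princeton University Press, 1982.

\bibitem{ACF} H.~W.~Alt, L.~A.~Caffarelli and A.~Friedman. Variational problems with two phases and their free boundaries. \emph{Trans. Amer. Math. Soc.} 282 (1984), 431--461.

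\bibitem{CS} L.~Caffarelli and S.~Salsa. \emph{A geometric approach to free boundary problems}. Amer. Math. Soc., 2005.

\bibitem{CCFS} J.~T.~Chayes, L.~Chayes, D.~S.~Fisher and T.~Spencer. Finite-size scaling and correlation lengths for disordered systems. \emph{Phys. Rev. Lett.} 57 (1986), 2999--3002.

\bibitem{CMN} A.~Chiarini, S.~Muirhead and M.~Nitzschner. Minimal surfaces and disconnection in strongly correlated percolation models. arXiv:2612.04062.

\bibitem{CN} A.~Chiarini and M.~Nitzschner. Entropic repulsion for the Gaussian free field conditioned on disconnection by level-sets. \emph{Probab. Theory Related Fields} 177 (2020), 525--575.

\bibitem{DGRS} H.~Duminil-Copin, S.~Goswami, P.-F.~Rodriguez and F.~Severo. Equality of critical parameters for percolation of Gaussian free field level sets. \emph{Duke Math. J.} 172 (2023), 839--913.

\bibitem{Fo} H.~F\"ollmer. An entropy approach to the time reversal of diffusion processes. In \emph{Stochastic differential systems}, Lect. Notes Control Inf. Sci. 69, Springer, 1985.

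\bibitem{Ha} P.~Haj{\l}asz. Pointwise Hardy inequalities. \emph{Proc. Amer. Math. Soc.} 127 (1999), 417--423.

\bibitem{Ja} S.~Janson. \emph{Gaussian Hilbert spaces}. Cambridge University Press, 1997.

\bibitem{KPT} C.~Kenig, D.~Preiss and T.~Toro. Boundary structure and size in terms of interior and exterior harmonic measures in higher dimensions. \emph{J. Amer. Math. Soc.} 22 (2009), 771--796.

\bibitem{Ke} H.~Kesten. Aspects of first passage percolation. In \emph{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180, Springer, 1986.

\bibitem{LL} G.~F.~Lawler and V.~Limic. \emph{Random walk: a modern introduction}. Cambridge University Press, 2010.

\bibitem{Le} J.~Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 885--899.

\bibitem{Mu} S.~Muirhead. A sprinkled decoupling inequality for Gaussian processes and applications. \emph{Electron. J. Probab.} 28 (2023).

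\bibitem{Ni} M.~Nitzschner. Disconnection by level sets of the discrete Gaussian free field and entropic repulsion. \emph{Electron. J. Probab.} 23 (2018).

\bibitem{NS} M.~Nitzschner and A.-S.~Sznitman. Solidification of porous interfaces and disconnection. \emph{J. Eur. Math. Soc.} 22 (2020), 2629--2672.

\bibitem{No} P.~Nolin. Critical exponents of planar gradient percolation. \emph{Ann. Probab.} 36 (2008), 1748--1776.

\bibitem{Sz15} A.-S.~Sznitman. Disconnection and level-set percolation for the Gaussian free field. \emph{J. Math. Soc. Japan} 67 (2015), 1801--1843.

\bibitem{Sz19} A.-S.~Sznitman. On macroscopic holes in some supercritical strongly dependent percolation models. \emph{Ann. Probab.} 47 (2019), 2459--2493.

\bibitem{Sz23} A.-S.~Sznitman. On the cost of the bubble set for random interlacements. \emph{Invent. Math.} 233 (2023), 903--950.

\bibitem{Ti} \'A.~Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141 (2013), 475--480.

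\bibitem{We} A.~Weinrib. Long-range correlated percolation. \emph{Phys. Rev. B} 29 (1984), 387--395.

\end{thebibliography}
\end{document}
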